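# Universal Lossless Compression with Unknown Alphabets – Optimal Sequential Coding in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential universal compression of patterns over unknown and arbitrarily large alphabets is studied. For independently identically distributed (i.i.d.) sources, the minimax redundancy of an $n$-symbol pattern is known to be $n^{1/3}$ up to logarithmic factors. The known low complexity sequential codes, however, guarantee only $O(n^{2/3})$ for the worst sequence and about $n^{1/2}$ on the average. This gap is closed. A deterministic sequential code is constructed whose redundancy is $O(n^{1/3})$ for every pattern, and whose total running time is $n(\log n)^{O(1)}$. It requires neither $n$ nor the alphabet size. More generally, if the letter probabilities depend on an observed state with $d$ values, the code has redundancy $O(n^{d/(d+2)})$, again in nearly linear time. No code attains a smaller order, even on the average. It follows that the average and individual minimax pattern redundancies of $d$-state hidden Markov sources are both $\Theta(n^{d/(d+2)})$.

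## 1 Introduction

When the alphabet of a source is unknown, a sequence can be described in two parts: a list of the letters that occur, and the *pattern*, in which each letter is replaced by the rank of its first appearance. The pattern of "abracadabra", for instance, is 12314151231. The list must be paid for by any method. The pattern carries the statistical structure, and it can be coded universally however large the alphabet is [1], [21]. Coding it sequentially means assigning probabilities to each letter already seen and to the event that a new letter comes next. This is the estimation problem of Good and Turing [11], [20].

Two questions have guided work on patterns. The first is how small the redundancy can be. The second is whether a sequential code of low complexity can attain that redundancy. Orlitsky, Santhanam, and Zhang [21] studied both for individual sequences, and Shamir [26] studied the average case and proposed further sequential schemes. These papers placed the redundancy of i.i.d. patterns essentially between $n^{1/3}$ and $n^{1/2}$. Acharya et al. [2], [3] later showed that $n^{1/3}$ is correct up to logarithmic factors, but their bounds do not provide an efficient sequential code. To our knowledge, no polynomial time sequential code has been shown to reach the exponent $1/3$ for individual sequences.

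In this paper, we answer the second question. We construct a sequential code that runs in nearly linear time and has redundancy $O(n^{1/3})$ for every pattern, with no logarithmic factor. The construction also applies to sources with $d$ states. For hidden Markov sources, whose patterns were first studied by Dhulipala and Orlitsky [9], it determines the exact order of the redundancy.

The probability of a pattern is a permanent, and the optimal block code maximizes this permanent over all sources. Our code does not compute or approximate it. We first show that the maximum is matched, within the allowed redundancy, by a predictor that scores each letter using only its own count and the time. We then show that this score is an analytic function, and that its complexity, summed over the cells of a non-uniform grid, is of the order of the minimax redundancy. The code learns the score separately in each cell by fitting a polynomial. It can be viewed as a locally smoothed Good–Turing estimator.

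Section 2 sets the notation, and Section 3 reviews earlier work and the tools we use. Section 4 summarizes the results. Section 5 contains the lower bound, Section 6 the reference predictor, and Section 7 the sequential code. Sections 8 and 9 discuss the results and conclude. The proofs of the lemmas are in the appendices.

## 2 Notation and Definitions

Logarithms are natural. The number of states $d\ge1$ is fixed. The letters $C,c$ denote positive constants that depend only on $d$ and may change between occurrences; the same holds for constants in $O(\cdot)$. For vectors, $|x|=\sum_s|x_s|$, $\|x\|$ is the Euclidean norm, $p^m=\prod_sp_s^{m_s}$, and $e_s$ is the $s$th unit vector.

### 2.1 Patterns

A source $\theta$ over a finite or countable alphabet assigns to each letter $i$ a vector $\theta_i\in[0,1]^d$, with $\sum_i\theta_{is}=1$ for every $s$. Given states $s^n\in\{1,\dots,d\}^n$, the symbols are independent, and the $t$th symbol equals $i$ with probability $\theta_{is_t}$. The i.i.d. case is $d=1$.

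Let $\psi^n$ be a pattern with $k$ distinct indices. The *count vector* $m_j$ of index $j$ has components $m_{js}=\#\{t\le n:\psi_t=j,\ s_t=s\}$. Then
$$
P_\theta(\psi^n|s^n)=Z(\theta),\qquad Z(p)\triangleq\sum_\sigma\prod_{j=1}^kp_{\sigma(j)}^{m_j},\tag{1}
$$
where $\sigma$ ranges over the one-to-one maps from indices to letters. The maximum likelihood (ML) probability of a prefix, over all alphabets, is
$$
\hat P_t\triangleq\sup_\theta P_\theta(\psi^t|s^t),\qquad \hat P_0=1 .
$$

In the class $\Lambda_d$ the states are *observed*: encoder and decoder learn $s_t$ before $\psi_t$ is coded. The state may be side information or any function of the past pattern. In the class $\mathcal H_d$ of *hidden Markov* sources, the states form a Markov chain with unknown initial and transition probabilities, and only the pattern is seen.

### 2.2 Universal Coding

We identify a code with a probability assignment $Q$. The average and individual minimax pattern redundancies of a class, per symbol, are
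$$
R_n^+=\frac1n\inf_Q\sup_PE_P\ln\frac{P(\psi^n)}{Q(\psi^n)},\qquad
\hat R_n^+=\frac1n\inf_Q\sup_P\max_{\psi^n}\ln\frac{P(\psi^n)}{Q(\psi^n)} .
$$
For $\Lambda_d$, both probabilities are conditioned on $s^n$, and the supremum also runs over $s^n$. Clearly $R_n^+\le\hat R_n^+$. In the text, we quote redundancies for the whole sequence.

If $k$ indices have occurred before step $t$, then $\psi_t\in\{1,\dots,k+1\}$. We call $k+1$ the *innovation* and the other indices *old*. A sequential code is specified by positive *rates* $r_t(j)$, and gives index $j$ the conditional probability $r_t(j)/\sum_{j'}r_t(j')$. Since $\ln x\le x-1$,
$$
-\ln Q(\psi_t|\psi^{t-1},s^t)\le\ell_t(r)\triangleq\sum_{j=1}^{k+1}r_t(j)-1-\ln r_t(\psi_t).\tag{2}
$$
The right hand side is additive over the indices. This will allow different groups of indices to be treated separately.

## 3 Technical Background

### 3.1 Earlier Results

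For i.i.d. sources, the redundancy is at least of order $n^{1/3}$, both for individual sequences [16], [21] and on the average [2]. An average lower bound of order $n^{1/3-\varepsilon}$ was first obtained in [26]. The following table compares the upper bounds that hold for all alphabet sizes.

| Reference | Criterion | Redundancy | Computation |
|---|---|---|---|
| [20], [21] | individual | $O(n^{1/2})$ | sequential, high complexity |
| [20], [21] | individual | $O(n^{2/3})$ | sequential, low complexity |
| [4] | average | $n^{1/2}(\log n)^{O(1)}$ | sequential, low complexity |
| [2], [3] | both | $n^{1/3}(\log n)^{O(1)}$ | no efficient sequential code |
| This paper | individual | $O(n^{1/3})$ | sequential, nearly linear time |

The linear complexity schemes of [26] are measured against the ML probability of the underlying sequence. This can be smaller than $\hat P_n$ by a factor of $k!$ or more, so those bounds are of a different type.

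The closest recent result is that of Han, Niles-Weed, Shen, and Wu [14], in the competitive framework of [22]. For a known alphabet of size $A$ and a Poisson sample of mean size $n$, their estimator has expected regret $O(n^{-2/3}\log^{14}(nA))$ for a single prediction. That guarantee concerns random i.i.d. data and does not apply to individual sequences. Feder et al. [10] give an explicit Bayesian predictor for large known alphabets. Their regret is measured against the labeled source, and includes the cost of naming the letters.

For hidden Markov sources, upper and lower bounds appear in [9]. The upper bounds rest on counting partitions of $d$-dimensional integer vectors, and the logarithm of that count has order $n^{d/(d+1)}$.

### 3.2 Techniques

The quadratically spaced grid we use appears in [26], and related partitions appear in [2], [3]. Our reference predictor is Robbins' empirical Bayes rule [25] for a Poisson–Kingman model [23]. Comparisons between permanents and product approximations are studied in [5], [13], [14]. Ours uses Radhakrishnan's entropy method [24] with the true matching marginals, an idea of Anari and Rezaei [6]. The analysis of learning in a cell uses the log-determinant argument of [7], [15], [28].

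We use three standard results.

**Chebyshev expansions** ([27], applied in each variable). For $\alpha\in\mathbb Z_{\ge0}^{2d}$, let $\chi_\alpha(z)$ be the product of the Chebyshev polynomials of degrees $\alpha_l$ in the variables $z_l$. Let $0<\rho\le1$. Suppose that $u$ is holomorphic, with $|u-u_0|\le A$ for a constant $u_0$, on the set where every coordinate is within $\rho$ of $[-1,1]$. Then $u=\sum_\alpha\hat u_\alpha\chi_\alpha$ on $[-1,1]^{2d}$, and
$$
|\hat u_0-u_0|\le A,\qquad|\hat u_\alpha|\le4^dA(1+\rho/2)^{-|\alpha|}\quad(\alpha\ne0).\tag{3}
$$

**Mecke's formula** [19]. If $(q_i)$ is a Poisson process with finite intensity $\nu$, and $f_j\ge0$, $0\le f\le1$, then
$$
E\sum_{\sigma}\prod_{j=1}^kf_j(q_{\sigma(j)})\prod_if(q_i)=e^{\int(f-1)d\nu}\prod_{j=1}^k\int f_jf\,d\nu,\tag{4}
$$
where $\sigma$ ranges over one-to-one maps.

**The ellipsoid method** [12]. Consider a convex body in $\mathbb R^D$ that contains a known ball of radius $1/2$ and has diameter at most $B$. A convex function whose values and gradients are bounded by $B$ on it can be minimized within $\epsilon$ in time polynomial in $D$ and $\ln(B/\epsilon)$. The method needs routines that separate points from the body and approximate the function and its gradient.

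## 4 The Main Results

The central result is a sequential code $Q$ that satisfies
$$
-\ln Q(\psi^n|s^n)\le-\ln\hat P_n+Cn^{d/(d+2)}
$$
for every $n$, every state sequence, and every pattern. Encoding and decoding the first $n$ symbols take $O(n(\ln n)^C)$ bit operations (Theorem 3). For i.i.d. sources, the redundancy is thus $O(n^{-2/3})$ per symbol.

Together with a lower bound (Theorem 1), the code determines the minimax redundancies for both observed and hidden states (Corollary 1):
$$
cn^{-2/(d+2)}\le R_n^+\le\hat R_n^+\le Cn^{-2/(d+2)}\qquad\text{for }\Lambda_d\text{ and for }\mathcal H_d .
$$
For observed states, therefore, requiring a code to be sequential, fast, and good for every sequence costs only a constant factor over the best block code in the average case.

## 5 A Minimax Lower Bound

We first show that the order attained by our code cannot be improved. The case $d=1$ is in [2], and individual sequence lower bounds for larger $d$ are in [9]. We include a short proof for the average case.

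**Theorem 1.** *For both $\Lambda_d$ and $\mathcal H_d$, and all large $n$, $\ nR_n^+\ge cn^{d/(d+2)}$.*

The proof places letters at a random subset of a quadratic grid, and recovers most of the subset from the pattern.

**Proof.** Let the states cycle through $1,\dots,d$, which is allowed in both classes. State $s$ occurs $n_s\ge\lfloor n/d\rfloor$ times. Put $A^2=64d$, and let $J$ be the largest integer with $A^2J^{d+2}\le\lfloor n/d\rfloor$. Draw independent fair bits $\omega_b$ for $b\in\{1,\dots,J\}^d$. Give letter $b$ the probabilities $\theta_{bs}=\omega_bA^2b_s^2/n_s$. These sum to at most $1$ in each state, and one extra letter takes the remainder.

Decide $\hat\omega_b=1$ if some index $j$ satisfies $|\sqrt{m_{js}}-Ab_s|<A/2$ for all $s$. These windows are disjoint. A binomial variable $m$ with mean $\lambda>0$ satisfies $E(\sqrt m-\sqrt\lambda)^2\le E(m-\lambda)^2/\lambda\le1$. Hence a letter with $\omega_b=1$ misses its window with probability at most $4d/A^2=1/16$.

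Each miss causes at most two wrong decisions, and the extra letter causes at most one. For large $n$, the expected fraction of wrong decisions is thus at most $1/4$. By Fano's inequality and the concavity of the binary entropy $H_2$,
$$
I(\omega;\psi^n)\ge J^d\,[\ln2-H_2(1/4)]\ge cn^{d/(d+2)} .
$$
The mutual information under any prior is a lower bound on $nR_n^+$ [8]. $\square$

## 6 An Upper Bound on the Pattern Probability

Fix a sufficiently large *horizon* $N\ge n$, and set
$$
\beta=\lceil N^{d/(d+2)}\rceil,\qquad K=N^2,\qquad h=\lceil(\ln N)^{12d}\rceil .
$$
The *clock* $\tau_t\in[\beta,2N]^d$ has components $\tau_{t,s}=\beta+\#\{t'\le t:s_{t'}=s\}$. Given positive vectors $p_1,\dots,p_K\in\mathbb R^d$, define $F=F_0+F_1$ by
$$
F_0(m,\tau)=N^{d/2}\prod_s\frac{\Gamma(m_s+1/2)}{\tau_s^{m_s+1/2}},\qquad F_1(m,\tau)=\sum_{i=1}^Kp_i^me^{-\tau\cdot p_i}.\tag{5}
$$
Thus $F(m,\tau)=\int p^me^{-\tau\cdot p}\nu(dp)$, where $\nu$ is the sum of unit masses at the $p_i$ and the density $N^{d/2}\prod_sp_s^{-1/2}$ on $(0,\infty)^d$.

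At step $t$, with $s=s_t$ and with counts $m_j$ taken before that step, the *reference rates* are
$$
r_t^*(j)=\frac{F(m_j+e_s,\tau_t)}{F(m_j,\tau_t)}\ \text{ for old }j,\qquad r_t^*(j)=F(e_s,\tau_t)\ \text{ for the innovation.}\tag{6}
$$

**Theorem 2.** *Let $0\le n_0<n\le N$, and fix $s^n$ and $\psi^n$. There exist $p_1,\dots,p_K\in[N^{-3}/2,1]^d$, with $\sum_ip_{is}\le1$ for every $s$, such that*
$$
\sum_{t=n_0+1}^n\ell_t(r^*)\le\ln\hat P_{n_0}-\ln\hat P_n+C\beta .\tag{7}
$$

The vectors $p_i$ depend on the whole sequence, so $r^*$ is not a code. Its usefulness is that the rate of an index depends only on its own counts and on the clock. The term $F_0$ will make this dependence smooth. Allowing $n_0>0$ will remove the need to know the horizon.

The proof compares $\ln\hat P_t$ with a potential that is a sum over indices, and then follows the potential step by step. We need two lemmas. The first is a counting bound, which is also used in Section 7.

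For $x\in[0,\infty)^d$, let $b(x)=(\lfloor\sqrt{x_s}\rfloor)_s$ be the *cube* of $x$. A cube $b\in\mathbb Z_{\ge0}^d$ is *interior* if $\min_sb_s\ge h$, and is a *boundary* cube otherwise. For $Y\in\{1,2,4,\dots\}^d$, the *box* $\mathcal B_Y$ consists of the cubes with $Y_s\le b_s+1<2Y_s$ for all $s$. Put
$$
\varphi(x)=\min\{x,x^{1/8}\},\qquad\kappa(T)=\prod_s(T_s/N)^{1/2}.
$$

**Lemma 6.1.** *Let $T\in[1,2N]^d$ and $\xi_b\ge0$. Suppose that, in every box, $\sum_{b\in\mathcal B_Y}\xi_b$ is $O(N^2)$, and is also $O(T_s/Y_s^2)$ for each $s$ with $Y_s\ge2$. Then*
$$
\sum_b\varphi(\xi_b)\le C\left(\kappa(T)^{1/(d+2)}+N^{-c}\right)\beta,\qquad\sum_{b:\ \min_sb_s<2h}\varphi(\xi_b)\le CN^{-c}\beta .
$$
*The hypothesis holds, in particular, if $\xi_b=\#\{i\le K:b(x_i)=b\}$ for vectors $x_i\ge0$ with $\sum_ix_{is}\le T_s$.*

**Lemma 6.2.** *There exist $p_1,\dots,p_K$ as in Theorem 2 such that the count vectors of $\psi^n$ satisfy*
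$$
\ln\hat P_n\le n+\sum_{j=1}^k\ln F_1(m_j,\tau_n)+F_1(0,\tau_n)-K+C\beta .
$$

The lemmas are proved in Appendices A and B.

**Proof of Theorem 2.** Take the $p_i$ from Lemma 6.2. With the sum over the indices of $\psi^t$ and their counts after step $t$, let
$$
V_t=t+\sum_j\ln F(m_j,\tau_t)+F(0,\tau_t)-F(0,\tau_0).
$$
We have $F\ge F_1$ and $F(0,\tau_0)\le K+(\pi N/\beta)^{d/2}\le K+C\beta$. Lemma 6.2 therefore gives
$$
\ln\hat P_n\le V_n+C\beta.\tag{8}
$$

Next, let $q=(q_i)$ be a Poisson process with the finite intensity $e^{-\tau_0\cdot p}\nu(dp)$. Put $x_s=\sum_iq_{is}$ and $t_s=\tau_{t,s}-\beta$, and let $Z_t$ be the polynomial (1) for $\psi^t$. By (4),
$$
e^{V_t-t}=E\Big[Z_t(q)\prod_se^{-t_sx_s}\Big].
$$
Normalizing $q$ to a source shows that $Z_t(q)\le\hat P_t\prod_sx_s^{t_s}$. Since $xe^{-x}\le e^{-1}$,
$$
V_t\le\ln\hat P_t\qquad\text{for every }t.\tag{9}
$$

Finally, split step $t$ into two parts. First advance the clock by $e_s$, with the counts fixed. The functions $\ln F(m_j,\tau)$ and $F(0,\tau)$ are convex in $\tau_s$. Their increments are thus at most their derivatives at $\tau_t$, which are the negatives of the rates (6). Then update the count of $\psi_t$. This adds exactly $\ln r_t^*(\psi_t)$, whether $\psi_t$ is old or the innovation. Hence $V_t-V_{t-1}\le-\ell_t(r^*)$. Summing over $t$, and using (8) and (9) at $n_0$, we obtain (7). $\square$

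## 7 A Low Complexity Sequential Scheme

### 7.1 The Probability Assignment

Let $N_0$ be a sufficiently large power of two, depending only on $d$. For $t\le N_0$, all rates equal $1$. The later steps are divided into *phases* $N/2<t\le N$, where $N$ is a power of two. A phase uses the quantities of Section 6 for the horizon $N$. Counts and clocks refer to the whole past, and everything else is reset when the phase begins.

**Cells.** The *epoch* $T$ of the clock $\tau=\tau_t$ is obtained by rounding each component down to a power of two. An old index with count vector $m$ has *position* $(\mu,v)$, where
$$
v_s=T_s/\tau_s\in(1/2,1],\qquad\mu_s=m_sv_s .
$$
For $b=b(\mu)$, the position lies in the block $\prod_s[b_s^2,(b_s+1)^2)\times(1/2,1]^d$. The block of an interior cube forms a single *piece*. The block of a boundary cube is cut into $h^{2d}$ pieces by dividing each side into $h$ equal parts.

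A *cell* $\mathsf c$ consists of a state $s$, an epoch $T$, and a piece. Its *members*, during that epoch, are the old indices positioned in the piece. The innovation is placed at $\mu=0$ in a separate copy of the cells of the cube $b=0$, which we call *innovation cells*.

A cell is *active* at step $t$ if its state is $s_t$ and it has a member. It is *hit* if, in addition, $\psi_t$ is a member. We map each piece affinely onto $[-1,1]^{2d}$, coordinate by coordinate, and write $z$ for the image of a position.

**Rates.** The *baseline* rate is $r_t^0(j)=(m_{js}+1/2)/\tau_s$ for an old index, where $s=s_t$, and is $1$ for the innovation. For an ordinary cell with state $s$ and cube $b$, the baseline equals $(\mu_s+v_s/2)/T_s$, and therefore
$$
\frac{M}{5T_s}\le r_t^0(j)\le\frac{2M}{T_s},\qquad M\triangleq(b_s+1)^2 .\tag{10}
$$
For an innovation cell, $M=1$.

Let $a(z)$ be the vector with components
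$$
a_\alpha(z)=(1+|\alpha|)^{-9d}\chi_\alpha(z),\qquad|\alpha|\le(\ln N)^3 .
$$
Its component $a_0$ equals $1$, and the remaining components have norm at most $1/2$. Each cell holds a vector $w=(w_0,\tilde w)$ in
$$
\mathcal W=\{w:\ \|\tilde w\|\le w_0,\ \ N^{-2}\le w_0\le W\},
$$
where $W=2$ for interior cells and $W=\ln N$ for all others. Note that $w_0/2\le w\cdot a(z)\le3w_0/2$. A member $j$ of an active cell receives the rate
$$
r_t(j)=r_t^0(j)\,\big(w\cdot a(z_j)\big)^2.\tag{11}
$$

**Fitting.** The part of $\ell_t(r)$ that depends on the vector of an active cell is
$$
f_t(w)=\sum_{j\text{ member}}r_t^0(j)\big(w\cdot a(z_j)\big)^2-2\cdot\mathbf 1\{\text{hit}\}\ln\big(w\cdot a(z_{\psi_t})\big).\tag{12}
$$
We call the first term the *exposure*. It is known before $\psi_t$ is coded. The *penalty* of the cell is
$$
\Phi(w)=M\left[6(w_0^2-1-2\ln w_0)+\|\tilde w\|^2+\|\tilde w\|^2/w_0^2\right]\ge0.\tag{13}
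$$

The active steps of a cell are grouped into *rounds*. A round ends as soon as the set of members, or the count vector of a member, changes. It also ends after $1+\lfloor T_s/(Mk_{\mathsf c})\rfloor$ active steps, where $k_{\mathsf c}$ is the number of members. In an innovation cell, every active step is a round. Thus a round contains at most one hit.

At the first step of a round, $w$ is chosen to minimize over $\mathcal W$ the sum of $\Phi$, the functions (12) of all earlier active steps of the cell, and the exposure of the present step. This vector is kept until the round ends. This completes the definition of the code.

### 7.2 Redundancy and Complexity

**Theorem 3.** *The code of Section 7.1 has a deterministic finite precision implementation $Q$ such that, for every $n$, $s^n$, and $\psi^n$,*
$$
\sup_\theta\ln\frac{P_\theta(\psi^n|s^n)}{Q(\psi^n|s^n)}\le Cn^{d/(d+2)}.\tag{14}
$$
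*The probabilities of the first $n$ symbols, and the intervals needed for their arithmetic encoding or decoding, are computed sequentially in $O(n(\ln n)^C)$ bit operations on a random access machine.*

Two features of the scheme are there because the sequence is arbitrary. First, approximation errors need not average out, so the degree of the polynomials grows with $N$. The weights in $a(z)$ keep the learning cost from growing with the degree. Second, the square in (11) gives curvature to both terms of (12), so that the fit is stable in whatever order the hits arrive.

The proof bounds the cost of learning a fixed vector in each cell, chooses the fixed vectors to reproduce $r^*$, and sums the costs using Lemma 6.1. For a cell $\mathsf c$, let
$$
\xi_{\mathsf c}=\frac1M\Big(\text{number of hits}+\sum_{t\text{ active}}\ \sum_{j\text{ member}}r_t^0(j)\Big).
$$

**Lemma 7.1.** *Let $w^{(t)}$ be the vector that a cell $\mathsf c$ uses at step $t$. For every $w^*\in\mathcal W$,*
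$$
\sum_{t\text{ active}}\big[f_t(w^{(t)})-f_t(w^*)\big]\le\Phi(w^*)+CW^2\varphi(\xi_{\mathsf c}).
$$

For the vectors $p_i$ of Theorem 2 and an epoch $T$, put $y_{is}=T_sp_{is}$ and
$$
G_b=\sum_{i=1}^Ke^{-\|b-b(y_i)\|^2/4}.
$$
This is a smoothed count of the reference letters near the cube $b$.

**Lemma 7.2.** *Each cell has a vector $w^*\in\mathcal W$ for which (11) equals $(1+O(N^{-8}))\,r_t^*(j)$ at all its active steps and for all its members. Moreover,*
$$
\Phi(w^*)\le\begin{cases}CG_b^{1/8},&\text{for an interior cell},\\ C(\ln N)^3G_b^{1/8},&\text{for a boundary cell},\\ C\ln N,&\text{for an innovation cell}.\end{cases}
$$

**Lemma 7.3.** *A phase can be implemented in $O(N(\ln N)^C)$ bit operations, with rational rates that differ from (11) by factors $1+O(N^{-8})$. This includes exact normalization, and finding the interval of the coded index or the index whose interval contains a given point.*

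The three lemmas are proved in Appendices C, D, and E.

**Proof of Theorem 3.** Consider the steps $N/2<t\le n'$ of one phase, where $n'=\min\{n,N\}$. Take $r^*$ from Theorem 2, applied to $\psi^{n'}$ with $n_0=N/2$.

At any step, rates of the form (11) sum to $O(N\ln^2N)$. Multiplying them by factors $1+O(N^{-8})$ therefore changes $\sum_t\ell_t$ by $O(1)$. By the three lemmas, the implemented rates $r$ satisfy
$$
\sum_t\ell_t(r)\le\sum_t\ell_t(r^*)+O(1)+\sum_{\mathsf c}\left[\Phi(w_{\mathsf c}^*)+CW^2\varphi(\xi_{\mathsf c})\right].\tag{15}
$$
We show that the last sum is $O(\beta)$.

Each change of epoch doubles one component of $T$, and so multiplies $\kappa(T)$ by $\sqrt2$. Since $\kappa(T)\le2^{d/2}$, there are $O(\ln N)$ epochs, and over these epochs
$$
\sum_T\kappa(T)^{1/(d+2)}\le C.\tag{16}
$$
There are $O(h^d\ln N)$ innovation cells, each with $\xi_{\mathsf c}\le2N$. Together they contribute at most $(\ln N)^CN^{1/8}=O(\beta)$.

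For the ordinary cells, fix a state $s$ and an epoch $T$.

*Penalties.* Let $k_b=\#\{i:b(y_i)=b\}$. Since $\sum_iy_{is'}\le T_{s'}$ for every $s'$, Lemma 6.1 applies to $k_b$, and $\varphi(k_b)=k_b^{1/8}$ because $k_b$ is an integer. By subadditivity,
$$
G_b^{1/8}\le\sum_{b'}k_{b'}^{1/8}e^{-\|b-b'\|^2/32}.
$$
Summing over all $b$ gives $C(\kappa(T)^{1/(d+2)}+N^{-c})\beta$. Summing only over boundary cubes gives at most
$$
C\sum_{b':\ \min_{s'}b'_{s'}<2h}k_{b'}^{1/8}+CKe^{-h^2/64}\le CN^{-c}\beta .
$$

*Learning costs.* Let $\xi_b$ be the sum of $\xi_{\mathsf c}$ over the ordinary cells with state $s$, epoch $T$, and cube $b$. Fix a box $\mathcal B_Y$ and an index $j$. While $j$ is in this box, $m_{js}<8Y_s^2$ and $M\ge Y_s^2$. Each of its hits in state $s$ increases $m_{js}$, so these hits contribute at most $8$ to $\sum_{b\in\mathcal B_Y}\xi_b$. The epoch has at most $T_s$ steps in state $s$, so by (10) the baseline rates of $j$ contribute at most $2$.

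There are at most $N$ indices. If $Y_{s'}\ge2$, an index that visits the box has $m_{js'}\ge Y_{s'}^2/4$ from then on. Since $\sum_jm_{js'}<2T_{s'}$ throughout the epoch, at most $8T_{s'}/Y_{s'}^2$ indices visit the box. Hence Lemma 6.1 applies to $\xi_b$ as well.

An interior cube has one cell, with $W=2$. A boundary cube has $h^{2d}$ cells, with $W=\ln N$, and these logarithmic factors are absorbed by $N^{-c}$. The cells with the given $s$ and $T$ therefore contribute $C(\kappa(T)^{1/(d+2)}+N^{-c})\beta$ to (15). By (16), the sum over states and epochs is $O(\beta)$.

Combining (2), (7), and (15),
$$
-\sum_{N/2<t\le n'}\ln Q(\psi_t|\psi^{t-1},s^t)\le\ln\hat P_{N/2}-\ln\hat P_{n'}+CN^{d/(d+2)}.
$$
Sum this over the phases. The ML terms telescope, and $\ln\hat P_{N_0}\le0$. The last terms form a geometric series with $N<2n$, and the first $N_0$ steps cost $O(1)$. This proves (14). The running times of Lemma 7.3 also sum geometrically. $\square$

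### 7.3 Hidden Markov Sources

**Corollary 1.** *For each fixed $d$, and for both $\Lambda_d$ and $\mathcal H_d$,*
$$
nR_n^+=\Theta\big(n^{d/(d+2)}\big),\qquad n\hat R_n^+=\Theta\big(n^{d/(d+2)}\big).
$$

**Proof.** By Theorems 1 and 3, only the upper bound for $\mathcal H_d$ remains. Let $Q_S$ code the first state uniformly, and code the transitions out of each state with the Krichevsky–Trofimov estimator [18]. Then $Q_S(s^n)\ge(n+1)^{-C}P(s^n)$ for every $d$-state Markov chain $P$. Define $Q'(\psi^n)=\sum_{s^n}Q_S(s^n)Q(\psi^n|s^n)$. Applying (14) to each term,
$$
Q'(\psi^n)\ge(n+1)^{-C}e^{-Cn^{d/(d+2)}}\sum_{s^n}P(s^n)P_\theta(\psi^n|s^n).
$$
The last sum is the probability of $\psi^n$ under the hidden Markov source. $\square$

## 8 Discussion

Inequality (14) holds for each pattern, so it extends to mixtures and limits of the measures $P_\theta$. For $d=1$, by Kingman's theorem [17], these include every exchangeable random partition of the positive integers. The code is thus within $O(n^{1/3})$ of all exchangeable species sampling rules at once, on every sequence.

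The result also applies to a known alphabet of size $A$. Divide the innovation probability equally among the unseen letters, and renormalize if none is left. A sequence with $k$ distinct letters then receives probability at least $Q(\psi^n)(A-k)!/A!$. The Bayesian predictor that knows an i.i.d. source up to a uniformly random relabeling gives it probability $P_\theta(\psi^n)(A-k)!/A!$. The cumulative regret against this oracle is therefore $O(n^{1/3})$, uniformly in $A$. This is a counterpart, for individual sequences, of the competitive guarantees in [14], [22].

The results have three limitations. The running time is amortized over the sequence, and the power of the logarithm in it is large, so the scheme is not proposed for practical use with these parameters. The constant in (14) is not claimed to be optimal. Finally, the code for hidden states sums over all state sequences, and we have no efficient implementation of it. Whether one exists, and whether (14) can be attained with a fixed number of arithmetic operations per symbol, are left open.

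## 9 Summary and Conclusions

We constructed a deterministic sequential code for patterns that runs in nearly linear time and attains the optimal order of redundancy on every sequence. This order is $n^{1/3}$ for i.i.d. sources and $n^{d/(d+2)}$ for sources with $d$ observed states. The same order was shown to be the minimax pattern redundancy of hidden Markov sources, in both the average and the individual sense. The code learns, in each cell of a quadratic grid, how the probability of a letter depends on its count.

## Appendix A – Proof of Lemma 6.1

A box has $V=\prod_sY_s$ cubes. Let $R$ be the sum of $\xi_b$ over it. For $0\le\gamma\le7/8$ we have $\varphi(x)\le x^{1-\gamma}$, so Hölder's inequality gives
$$
\sum_{b\in\mathcal B_Y}\varphi(\xi_b)\le V^\gamma R^{1-\gamma}.\tag{A.1}
$$

First consider the boxes with $\min_sY_s\le2h$. They contain all cubes with $\min_sb_s<2h$. The box $Y=(1,\dots,1)$ contributes $O(N^{1/4})$. For any other such box, let $\bar Y=\max_sY_s$. Then $V\le2h\bar Y^{d-1}$ and $R\le CN/\bar Y^2$. With $\gamma=4/(2d+3)$, the bound (A.1) is at most
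$$
ChN^{(2d-1)/(2d+3)}\,\bar Y^{-2/(2d+3)} .
$$
This is summable over the boxes, since only $O((\ln\bar Y)^{d-1})$ of them share a value of $\bar Y$. Both $1/4$ and $(2d-1)/(2d+3)$ are smaller than $d/(d+2)$. These boxes thus contribute $O(N^{-c}\beta)$, which proves the second inequality.

In the remaining boxes, all $Y_s\ge2$. Put $X_s=Y_s\sqrt{N/T_s}$, $X=\max_sX_s$, and $X_*=N^{1/(d+2)}$. Then $V=\kappa(T)\prod_sX_s$ and $R\le CN/X^2$. Fix the coordinate that attains the maximum, and the value $X$. For $\gamma>0$, summing (A.1) over the other coordinates is a geometric summation, and gives at most
$$
C\kappa(T)^\gamma X^{d\gamma}(N/X^2)^{1-\gamma}\le C\kappa(T)^\gamma\beta\,(X/X_*)^{(d+2)\gamma-2}.
$$
Use $\gamma=3/4$ for $X\le X_*$ and $\gamma=1/(d+2)$ for $X>X_*$. Both sums over $X$ converge geometrically. Since $\kappa(T)\le C$, the first inequality follows.

For the last statement, if $b(x_i)\in\mathcal B_Y$ and $Y_s\ge2$, then $x_{is}\ge Y_s^2/4$. At most $4T_s/Y_s^2$ of the $K$ vectors satisfy this. $\square$

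## Appendix B – Proof of Lemma 6.2

Write $\tau=\tau_n$.

**Reduction to $K$ letters.** Choose $\theta$ with $P_\theta(\psi^n|s^n)\ge\hat P_n/2$, and map its letters independently and uniformly to $\{1,\dots,K\}$. Any set of at most $N$ letters is mapped one-to-one with probability at least $1/2$. By averaging, some source $\theta'$ on $K$ letters has $Z(\theta')\ge\hat P_n/4$.

**Choice of the vectors.** Let $p$ maximize
$$
\Theta(p)=Z(p)\prod_{i,s}p_{is}^{1/K}e^{-\tau_sp_{is}}
$$
over $(0,\infty)^{dK}$. A maximum exists, because $\Theta$ is positive and tends to zero at the boundary and at infinity. Put $\lambda_{is}=\tau_sp_{is}$.

Draw a one-to-one map $\sigma$ with probability proportional to its term in $Z(p)$. Let $\pi(i)$ be the index mapped to letter $i$, with $\pi(i)=0$ if there is none. Set $m_0=0$ and $P_{ij}=\Pr\{\pi(i)=j\}$. Then $\sum_iP_{ij}=1$ for $j\ge1$, and $\sum_iP_{i0}=K-k$.

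Define $X_{is}=m_{\pi(i),s}+1/K-\lambda_{is}$. For a fixed $i$, multiplying each $p_{is}$ by $e^{x_s}$ cannot increase $\Theta$. Therefore
$$
Ee^{x\cdot X_i}\le\exp\sum_s\lambda_{is}(e^{x_s}-1-x_s)\qquad\text{for all }x\in\mathbb R^d.\tag{B.1}
$$
Differentiating at $x=0$ gives $EX_i=0$. Hence $\lambda_{is}\ge1/K$ and $\sum_i\lambda_{is}=\tau_s-\beta+1\le\tau_s$. The $p_i$ thus satisfy the bounds stated in Theorem 2.

Now compare $\Theta(p)$ with its value at the point with components $\theta'_{is}+N^{-3}$. That value is at least $Z(\theta')N^{-3d}e^{-(n+d\beta)(1+1/N)}$. Since all $p_{is}\le1$,
$$
\ln\hat P_n\le n+\ln Z(p)-\sum_i|\lambda_i|+C\beta.\tag{B.2}
$$

**The entropy of the matching.** Give the letters independent uniform labels $U_i\in(0,1)$, independent of $\sigma$, and reveal the values $\pi(i)$ in decreasing order of $U_i$. Let $S_i$ be the set of indices $j\ge1$ not yet revealed when letter $i$ is reached. Code $\pi(i)$ with weight $P_{i0}$ on $0$ and weight $P_{ij}/U_i$ on each $j\in S_i$, normalized by the sum $\Sigma_i$ of these weights. By the chain rule and the nonnegativity of divergence,
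$$
H(\sigma)\le\sum_iE\left[-\ln P_{i\pi(i)}+\mathbf 1\{\pi(i)\ne0\}\ln U_i+\ln\Sigma_i\right].
$$
The middle terms sum to $-k$. Given $\sigma$ and $U_i$, each index $j\ge1$ other than $\pi(i)$ lies in $S_i$ with probability $U_i$. Thus
$$
E[\Sigma_i\mid\sigma,U_i]\le1+\mathbf 1\{\pi(i)\ne0\}P_{i\pi(i)}/U_i .
$$
Apply Jensen's inequality, the bound $\ln(1+x)\le Cx^{15/16}$, and $EU_i^{-15/16}=16$. We get
$$
H(\sigma)\le-\sum_i\sum_{j\ge0}P_{ij}\ln P_{ij}-k+C\mathcal E,\qquad\mathcal E\triangleq\sum_i\sum_{j\ge1}P_{ij}^{31/16}.
$$
Since $\ln Z(p)=H(\sigma)+\sum_{i,j}P_{ij}\ln p_i^{m_j}$, it follows that
$$
\ln Z(p)-\sum_i|\lambda_i|\le\sum_{j\ge0}\sum_iP_{ij}\ln\frac{p_i^{m_j}e^{-|\lambda_i|}}{P_{ij}}-k+C\mathcal E.\tag{B.3}
$$
For $j\ge1$, the inner sum is at most $\ln F_1(m_j,\tau)$, by Jensen's inequality. For $j=0$, it is at most $F_1(0,\tau)-(K-k)$, by $\ln x\le x-1$. In view of (B.2), it remains to prove $\mathcal E\le C\beta$.

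**The marginals are spread out.** Put two letters in the same *group* if they have the same cube $b(\lambda_i)$ and the same values $\lfloor\log_2\lambda_{is}\rfloor$ for all $s$. For $i,i'$ in one group, let $x_s=\ln(\lambda_{is}/\lambda_{i's})$. Then $|x_s|\le\ln2$. Since the square roots of $\lambda_{is}$ and $\lambda_{i's}$ differ by at most $1$, we also have $(\lambda_{is}+\lambda_{i's})x_s^2\le C$.

Exchanging the partners of $i$ and $i'$ is a bijection from $\{\pi(i')=j\}$ to $\{\pi(i)=j\}$. Accounting for the change in weight,
$$
P_{ij}=E\left[\mathbf 1\{\pi(i')=j\}\,e^{x\cdot(m_{\pi(i')}-m_{\pi(i)})}\right]\le E\left[\mathbf 1\{\pi(i')=j\}\,e^{x\cdot(X_{i'}-X_i)}\right],
$$
where we used $x\cdot(\lambda_{i'}-\lambda_i)\le0$. By Hölder's inequality and (B.1),
$$
P_{ij}\le P_{i'j}^{15/16}\left(Ee^{32x\cdot X_{i'}}\right)^{1/32}\left(Ee^{-32x\cdot X_i}\right)^{1/32}\le CP_{i'j}^{15/16}.
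$$
If the group has $l$ letters and $j\ge1$, some $i'$ in it has $P_{i'j}\le1/l$. Hence $P_{ij}\le Cl^{-15/16}$ throughout the group, and the group contributes at most $Cl^{1-(15/16)^2}\le Cl^{1/8}$ to $\mathcal E$.

An interior cube contains $O(1)$ groups. A boundary cube contains $O((\ln N)^d)$ groups, because $\lambda_{is}\ge1/K$. Lemma 6.1, with $T=\tau$ and $x_i=\lambda_i$, now gives $\mathcal E\le C\beta$. $\square$

## Appendix C – Proof of Lemma 7.1

We first bound the curvature of the penalty. Let $w\in\mathcal W$ and $q=\|\tilde w\|/w_0\le1$. In a direction $\delta=(\delta_0,\tilde\delta)$, the second derivative of $-12\ln w_0+\|\tilde w\|^2/w_0^2$ is at least
$$
w_0^{-2}\left[(12+6q^2)\delta_0^2-8q|\delta_0|\|\tilde\delta\|+2\|\tilde\delta\|^2\right]\ge w_0^{-2}\|\delta\|^2,
$$
since $8q|\delta_0|\|\tilde\delta\|\le16q^2\delta_0^2+\|\tilde\delta\|^2$. Therefore
$$
\nabla^2\Phi(w)\succeq M(w_0^{-2}+2)I.\tag{C.1}
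$$

Consider one round. Let $J$ be the function minimized at its start, and let $w$ be the minimizer. The part of the loss of this round that is not included in $J$ has the form
$$
f(x)=x^{\mathsf T}B'x-2\iota\ln(a\cdot x).
$$
Here $\iota\in\{0,1\}$ indicates a hit, $a$ is the feature vector of that hit, and $B'$ is the sum of $r_t^0(j)a(z_j)a(z_j)^{\mathsf T}$ over the members and over the steps after the first. By (10) and the limit on the length of a round, these baseline rates sum to at most $2$. Thus $\operatorname{tr}B'\le3$ and $w^{\mathsf T}B'w\le5W^2$.

Let $w'$ minimize $J+f$ over $\mathcal W$. Then $\min(J+f)\ge J(w)+f(w')$. So the minimum of the penalized cumulative loss grows in this round by at least the loss actually incurred, minus $f(w)-f(w')$. Summing over the rounds and using $\Phi\ge0$,
$$
\sum_t\big[f_t(w^{(t)})-f_t(w^*)\big]\le\Phi(w^*)+\sum_{\text{rounds}}[f(w)-f(w')].\tag{C.2}
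$$

Put $\delta=w'-w$, $\omega=\sqrt{w_0w_0'}$, and
$$
\Xi=4\iota|a\cdot\delta|/\omega+2|\delta^{\mathsf T}B'w| .
$$
If $a\cdot\delta\le0$, the quantities $\ln(a\cdot w'/a\cdot w)$ and $a\cdot\delta/(a\cdot w')$ are nonpositive. Otherwise, both are at most $a\cdot\delta/\sqrt{(a\cdot w)(a\cdot w')}\le2a\cdot\delta/\omega$. Expanding the quadratic term and using $B'\succeq0$, we obtain
$$
f(w)-f(w')\le\Xi,\qquad-\nabla f(w')\cdot\delta\le\Xi .
$$
The optimality conditions on the convex set $\mathcal W$ are $\nabla J(w)\cdot\delta\ge0$ and $(\nabla J(w')+\nabla f(w'))\cdot\delta\le0$. Hence
$$
(\nabla J(w')-\nabla J(w))\cdot\delta\le\Xi.\tag{C.3}
$$

Let $A$ be $MI$ plus the sum of $\iota aa^{\mathsf T}$ over the earlier rounds, and let $B$ be $MI$ plus the sum of their matrices $B'$. By (C.1) and $a\cdot x\le3x_0/2$, we have $\nabla^2J(x)\succeq\frac12(x_0^{-2}A+B)$ on $\mathcal W$. The average of $x_0^{-2}$ along the segment from $w$ to $w'$ is exactly $\omega^{-2}$. So (C.3) implies
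$$
\delta^{\mathsf T}A\delta/\omega^2+\delta^{\mathsf T}B\delta\le2\Xi .
$$
Applying the Cauchy–Schwarz inequality to the definition of $\Xi$ now gives
$$
\Xi\le32\,\iota\,a^{\mathsf T}A^{-1}a+8\,w^{\mathsf T}B'B^{-1}B'w\le32\,\iota\,a^{\mathsf T}A^{-1}a+40W^2\operatorname{tr}(B^{-1}B').
$$
The scale $\omega$, which may be very small, has cancelled.

Both $\iota a^{\mathsf T}A^{-1}a$ and $\operatorname{tr}(B^{-1}B')$ are at most $3$. For $X\succeq0$ with $\operatorname{tr}X\le3$, we have $\operatorname{tr}X\le C\ln(1+\operatorname{tr}X)\le C\ln\det(I+X)$. The two terms are therefore bounded by constants times the increments of $\ln\det A$ and $\ln\det B$ in this round, and these increments telescope. By Hadamard's inequality, each total increment is at most
$$
\sum_\alpha\ln\left(1+\xi_{\mathsf c}(1+|\alpha|)^{-18d}\right)\le C\varphi(\xi_{\mathsf c})\sum_{\alpha\in\mathbb Z_{\ge0}^{2d}}(1+|\alpha|)^{-18d/8}\le C\varphi(\xi_{\mathsf c}).
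$$
Substituting in (C.2) proves the lemma. $\square$

## Appendix D – Proof of Lemma 7.2

Fix an epoch $T$ and a cube $b$. Substitute $m_s=\mu_s/v_s$ and $\tau_s=T_s/v_s$ in (5), and write $g=F_1/F_0=\sum_ig_i$. Each $g_i$ is holomorphic in $(\mu,v)$ when all $\operatorname{Re}v_s>0$. For the state $s$ of a cell, let $g^+$ denote $g$ with $m$ replaced by $m+e_s$. The function that $w^*\cdot a$ must approximate is $u=\sqrt{r^*/r^0}$. For an old index,
$$
u^2=\frac{1+g^+}{1+g}.
$$
Put $\bar G=\min\{1,G_b\}$. Let $L=1+\ln(1+G_b)$ for an interior cube, and $L=1+\ln(1+K)$ for a boundary cube. In both cases, $\ln(1+G_b)\le L\le C\ln N$.

**A single term.** Call a real point $(\mu,v)$ a *base point* if $b_s^2\le\mu_s\le(b_s+1)^2+1$ and $1/2\le v_s\le1$ for all $s$. A *$\rho$-perturbation* of it is a complex point with $|\mu_s'-\mu_s|\le\rho(b_s+1)$ and $|v_s'-v_s|\le\rho$ for all $s$. Primes denote values at the perturbed point.

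Let
$$
D(\mu,y)=\mu\ln(\mu/y)-\mu+y\ge(\sqrt\mu-\sqrt y)^2,\qquad D_i=\sum_sD(\mu_s,y_{is})/v_s .
$$
At a base point,
$$
g_i=e^{-D_i}\prod_s(\tau_s/N)^{1/2}S(m_s),\qquad S(m)\triangleq\frac{m^me^{-m}}{\Gamma(m+1/2)} .
$$
By Stirling's formula, $S$ is bounded on $[0,\infty)$. Also, $D_i\ge\|b-b(y_i)\|^2/2-4d$. Hence
$$
g_i\le Ce^{-D_i},\qquad\sum_ie^{-D_i/2}\le CG_b,\qquad g\le CG_b.\tag{D.1}
$$

We claim that, for $\rho$ below a small constant,
$$
g_i'=g_ie^{\epsilon_i},\qquad|\epsilon_i|\le C_1\rho(L+D_i).\tag{D.2}
$$
It suffices to check each coordinate, and we omit the subscripts. The logarithm of $(\tau/N)^{1/2}$ changes by $O(\rho)$.

If $b\ge1$, then $\mu\ge1$, $|\mu'-\mu|\le2\rho\sqrt\mu$, and $|m'-m|\le C\rho m$. The derivative of $\ln S$ is $O(1/|m|)$ on $\operatorname{Re}m\ge1/2$, so $\ln S$ changes by $O(\rho)$. Further,
$$
D(\mu',y)-D(\mu,y)=(\mu'-\mu)\ln(\mu/y)+O(\rho^2).
$$
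With $x=\ln(y/\mu)$, we have $D(\mu,y)=\mu(e^x-1-x)\ge c\mu\min\{x^2,|x|\}$. This gives $\sqrt\mu\,|x|\le C(1+D(\mu,y))$. So $D/v$ changes by $O(\rho(1+D_i))$.

If $b=0$, the cube is a boundary cube and $m\le4$. Apart from $(\tau/N)^{1/2}$, the factor of $g_i$ is $(y/v)^me^{-y/v}/\Gamma(m+1/2)$. Its logarithm changes by $O(\rho(1+|\ln y|+y))$. Here $|\ln y|\le C\ln N\le CL$ by Theorem 2, and $y\le C(1+D_i)$. This proves (D.2).

**The sum.** Let $\rho\le c_0/L$, where $c_0\le1/(4C_1)$ is a sufficiently small constant. Then
$$
\sum_ig_i(L+D_i)e^{|\epsilon_i|}\le CL\bar G(1+g).\tag{D.3}
$$
Indeed, the terms with $D_i\le8L$ sum to at most $CLg$, and $g\le C\bar G(1+g)$ by (D.1). Each other term is at most $CD_ie^{-3D_i/4}\le Ce^{-L}e^{-D_i/2}$. These terms sum to at most $CG_b/(1+G_b)\le C\bar G$.

From (D.2) and (D.3), and the choice of $c_0$,
$$
|g'-g|\le C\rho L\bar G(1+g)\le(1+g)/2.\tag{D.4}
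$$
In particular, $1+g'\ne0$.

Next, $g_i^+/g_i=y_{is}/(\mu_s+v_s/2)$. At the perturbed point, the denominator has modulus at least $c(b_s+1)^2$. It differs from $y_{is}$ by at most $C(b_s+1)(1+D_i)$, because $|y_{is}-\mu_s|\le D_i+2\sqrt{\mu_sD_i}$. Using $u^2-1=\sum_ig_i(g_i^+/g_i-1)/(1+g)$ together with (D.3) and (D.4), we find that at every such perturbation
$$
|u^2-1|\le\eta\triangleq\frac{CL\bar G}{b_s+1}.\tag{D.5}
$$

In each cell, we set $w_\alpha^*=(1+|\alpha|)^{9d}\hat u_\alpha$, so that $w^*\cdot a$ is the truncated Chebyshev series of $u$. Whenever (3) applies, it gives
$$
|w_0^*-u_0|\le A,\qquad\|\tilde w^*\|\le CA\rho^{-10d}.\tag{D.6}
$$

**Interior cells.** Here $\eta\le C(\ln N)/h<1/2$. A change of at most $\rho=c_0/L$ in each coordinate of $z$ is a $\rho$-perturbation. So $u$ is holomorphic on the required set, and (3) applies with $u_0=1$ and $A=\eta$. By (D.6), $w^*$ is within $C\eta L^{10d}=o(1)$ of $(1,0)$. It therefore lies in $\mathcal W$, and
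$$
\Phi(w^*)\le CM\eta^2L^{20d}\le CL^{20d+2}\bar G^2\le CG_b^{1/8}.
$$

**Boundary cells.** If all coordinates of $z$ are within $1$ of $[-1,1]$, the point is an $O(1/h)$-perturbation of the center of the piece. This remains true after the shift $\mu\mapsto\mu+v_se_s$ that turns $g$ into $g^+$, and the shifted center is a base point. Let $u_0$ be the value of $u$ at the center. Applying (D.4) to both $g$ and $g^+$ gives $u=u_0(1+O(L/h))$ on this set.

By (D.6) with $\rho=1$, we have $w_0^*=u_0(1+o(1))$ and $\|\tilde w^*\|=o(u_0)$. By (D.1) and (D.5), $c/N^2\le u_0^2\le C\ln N$. Hence $w^*\in\mathcal W$ and $\Phi(w^*)\le CM\ln N$.

If $\eta>1/2$, then $M\le CL^2\bar G^2$, and the claimed bound follows. If $\eta\le1/2$, apply (D.6) instead with $u_0=1$, $A=\eta$, and $\rho=1$. This gives $\Phi(w^*)\le CM\eta^2\le CL^2\bar G^2$, which also suffices.

**Innovation cells.** Here $u^2=F_0(e_s,\tau)(1+g^+)$, with $g^+$ evaluated at $\mu=0$. We regard $u$ as constant in the $\mu$ coordinates. The first factor is a constant times fixed powers of the $v_{s'}$, so again $u=u_0(1+O(L/h))$. Also, $c/N\le F_0(e_s,\tau)\le C$, because $(N/\beta)^{d/2}\le\beta\le\tau_s\le2N$. Further, $F_1(e_s,\tau)\le\sum_ip_{is}\le1$. As before, $w^*\in\mathcal W$. Since $M=1$, we get $\Phi(w^*)\le C\ln N$.

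**Truncation.** In all cases, (3) holds with $\rho\ge c/\ln N$ and $A\le C\ln N$. The terms with $|\alpha|>(\ln N)^3$ thus sum to at most $N^{-10}$. Since $u\ge c/N$ at real points, the relative error in the rates is $O(N^{-9})$. $\square$

## Appendix E – Proof of Lemma 7.3

In this appendix, "small" means at most $(\ln N)^C$. Cells are created only when needed, and are stored in balanced search trees.

**Moves.** A *move* is a change in the count vector, the epoch, or the piece of an index. At most $N$ moves are caused by observed symbols. The epoch changes, or a component of $v$ crosses a subdivision point, $O(h\ln N)$ times. At these times, and at the start of the phase, we process all indices.

Any other move occurs when some $\mu_s$, which decreases between occurrences of the index, crosses an edge of a piece. The possible edges are at least $1/h$ apart. Let $m_{js}$ be the count at the end of an epoch. Within that epoch, the total decrease of $\mu_s$ for index $j$ is at most $m_{js}$, and it takes place in at most $m_{js}+1$ monotone stretches. This gives $O(h(m_{js}+1))$ crossings, and hence $O(hN)$ crossings per epoch over all indices.

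For each index and coordinate, we keep the clock value of the next crossing in a priority queue. All $O(hN\ln N)$ moves are then found at a small cost each.

**Rounds.** Each move ends $O(1)$ rounds, and innovation cells have at most $N$ rounds. By (10), a round that reaches its length limit has baseline rates summing to at least $1/5$. The baseline rates of the old indices at step $t$ sum to at most $1+N/\tau_{t,s_t}$, which totals $O(N\ln N)$ over the phase. So there are $O(hN\ln N)$ rounds. Their expiration times are also kept in priority queues. A cell is processed only upon a move, a hit, or the start or end of a round.

**Fitting.** Within a cell, $z$, $r^0$, and $a(z)$ are polynomials of small degree in the $2d$ variables $(m,v)$. They have a small number of coefficients. For each cell, we store the power sums $\sum_jm_j^\gamma$ over its members. For each state, we store the running sums of $v^\gamma$ over the steps in that state. Here $\gamma$ ranges over the exponents of small degree. The members are fixed during a round, so the exposure matrix of the round is obtained from these two arrays in small time.

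For the hits, write $a=(1,\tilde a)$ and expand
$$
\ln(w\cdot a)=\ln w_0+\sum_{l\ge1}\frac{(-1)^{l+1}}{l}\Big(\frac{\tilde w\cdot\tilde a(z)}{w_0}\Big)^l .
$$
The ratio has modulus at most $1/2$ on $\mathcal W$. Hence a small number of terms gives the value and the gradient to any required small number of bits. The truncated series is a polynomial of small degree in $z$, so it suffices to store the power sums of $z$ over the hits of the cell. All coefficients above have magnitude at most $\exp((\ln N)^C)$. The power sums of $v$ and $z$ can therefore be kept in fixed point with a small number of bits.

The set $\mathcal W$ has small dimension and an explicit description, and it contains the ball of radius $1/2$ about $(1,0)$. On it, the objective and its gradient are bounded by $N^C$, and the objective is strongly convex by (C.1). The ellipsoid method thus finds a point within $N^{-10}$ of the minimizer in small time. Since $w\cdot a\ge N^{-2}/2$, the rates change by factors $1+O(N^{-8})$. These errors do not accumulate, because the rounds and the exact minimizers are determined by the data alone.

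**Normalization and search.** At the start of a round, expand (11) as a polynomial in $(m,v)$. Round its coefficients to a small number of bits, chosen so that the relative error remains $O(N^{-8})$. The rounded polynomial defines the implemented rates.

The total rate of a cell is then a polynomial in $v$, which is obtained exactly from the power sums of its members. For each state, keep the nonempty cells in a balanced tree whose nodes store the sums of these polynomials over their subtrees. Within each cell, keep the members in a balanced tree whose nodes store their power sums.

Evaluating the polynomial at the root gives the exact normalizer. One descent through the tree of cells, followed by one through a tree of members, gives the cumulative rate of a given index, or the index at a given cumulative rate. Each descent, and each update after a move or a fit, takes small time. The total over the phase is $O(N(\ln N)^C)$. $\square$
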